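\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\K}{\mathrm K}
\newcommand{\D}{\mathrm D}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Barnes integrals for exponential volumes via Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Goncharov and Sun proved that the Mellin--Laplace transform of the exponential volume of any decorated surface has a Barnes integral presentation.

1. We give a short proof, which uses no induction, no Parseval formula and no hypergeometric series. Its analytic content is Fourier inversion for a product of Euler's $\Gamma$-integrals.

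2. The resulting integrals converge absolutely. For surfaces other than the disc they have one integration variable per crown, however many cusps the crown carries. An appendix gives a one-variable formula for the disc as well.
\end{abstract}

\section{Introduction}

\subsection{Exponential volumes and their Mellin--Laplace transform}

Let $\bS$ be a \emph{decorated surface}: a compact connected oriented surface of genus $g$ with $m$ boundary circles, the first $r$ of which carry $n_1,\dots,n_r\geq 1$ marked points, the \emph{cusps}. The cusps divide these $r$ circles into \emph{boundary intervals}. The remaining circles are the \emph{holes}.

An \emph{ideal hyperbolic structure} consists of a hyperbolic metric with geodesic boundary and an ideal vertex at each cusp, together with a horocycle at each of these vertices. We assume that $\bS$ admits one. Then either $2g-2+m>0$, or $\bS$ is one of the following:
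\begin{itemize}
\item a \emph{polygon} $\D_n$, that is a disc with $n\geq3$ cusps;
\item a \emph{crown} $\D_n^*$, that is an annulus with one hole and $n\geq 1$ cusps;
\item an annulus with cusps on both circles.
\end{itemize}

The moduli space $\M_\bS$ of these structures was studied in \cite{GS24}. Its \emph{potential} $W$ is the total length of the horocycles. A boundary interval $e$ gives a function $\K_e=\exp(-\kappa_e)$, where $\kappa_e$ is the signed length of $e$ between the horocycles at its ends. The holes have lengths $l=(l_{r+1},\dots,l_m)$. Dividing the cluster volume form $\Omega_\bS$ by $\bigwedge d\log\K_e\wedge\bigwedge dl_j$, we get a volume form $\Omega_\bS(\K,l)$ on each level set $\M_\bS(\K,l)$. The \emph{exponential volume} and its \emph{Mellin--Laplace transform} are
\begin{align}
\E_\bS(\K,l)&:=\int_{\M_\bS(\K,l)}e^{-W}\,\Omega_\bS(\K,l),\notag\\
\ML(\E_\bS;s,z)&:=\int_{\K_e>0,\ l_j>0}\E_\bS(\K,l)\prod_e\K_e^{s_e}\,d\log\K_e\prod_{j=r+1}^m e^{-z_{j-r}l_j}\,dl_j. \label{ML}
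\end{align}
We always take $\re s_e>0$ and $\re z_j>0$, and set $\sigma:=\min_e\re s_e$. Other values of the variables are reached by analytic continuation. The sign $\doteq$ stands for equality up to a positive constant factor depending only on the decorated surface. So the normalization of $\Omega_\bS$ plays no role.

\subsection{The Barnes integral presentation}

By a \emph{Barnes integral} we mean $(2\pi i)^{-k}$ times the integral, over a product of $k\geq0$ vertical lines, of a ratio of products of $\Gamma$-functions with affine linear arguments. Since
\begin{equation}\label{inv}
1/w=\Gamma(w)/\Gamma(w+1),
\end{equation}
the integrand may have linear factors in the denominator.

\begin{theorem}[Goncharov--Sun {\cite[Theorems 1.2 and 3.1]{GS26}}]\label{main}
For every decorated surface $\bS$ the function \eqref{ML} has a Barnes integral presentation. Namely, if $2g-2+m>0$, then
\begin{equation}\label{shape}
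\ML(\E_\bS;s,z)=\sum_{d_1+\dots+d_m\leq 3g-3+m}c_d\,\frac{F_d(s)}{\prod_{j=r+1}^m z_{j-r}^{2d_j+1}},
\end{equation}
where $d\in\mathbb Z_{\geq0}^m$, the $c_d$ are non-negative constants, and the $F_d$ are Barnes integrals. For discs and annuli, where this range of summation is empty, the function \eqref{ML} is a positive multiple of one Barnes integral.
\end{theorem}

We prove it in the explicit form of Theorem \ref{explicit}. For example, for a torus with one boundary circle carrying any number $n\geq1$ of cusps, we get
\[
\ML(\E_\bS;s)\doteq\frac1{2\pi i}\int_{\re t=c}\Bigl(\frac{4\pi^2}{t^2}+\frac{6}{t^4}\Bigr)\prod_{j=1}^n\Gamma(s_j+t)\Gamma(s_j-t)\,dt,\qquad 0<c<\sigma.
\]

The proof in \cite{GS26} begins with the triangle and the surfaces with one cusp per crown. It expands the integrals over the neck lengths into series, recognizes them as values ${}_{k+2}F_{k+1}(-1)$, and applies the Barnes representation of generalized hypergeometric functions. The other cusps are then added by induction, each by gluing a triangle and applying Parseval's formula. This presents $F_d$ as an $(n_1+\dots+n_r)$-fold integral.

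We bypass both stages by the following observation.

\medskip
\emph{The Mellin transformed volume of a whole crown is a superposition of exponentials $e^{-tl}$ of its neck length, with $\re t>0$. So each neck integral is just $\int_0^\infty l^ke^{-tl}dl=k!/t^{k+1}$.}
\medskip

The required formula for the crown, and the theorem for the polygon, are two instances of Lemma \ref{euler}. That lemma also supplies the contours and the convergence.

Neither of these two formulas is new. The polygon formula is obtained in \cite[Section 2.3]{GS26} by $n-3$ applications of Parseval's formula. The crown formula is \cite[Proposition 2.9]{GS26}, derived there from beta integrals by Laplace inversion. It is mentioned in that paper as a second way to treat $\D_n^*$, but is not used to prove the theorem. It is also a Mellin transformed version of the Bessel product formula of \cite{GS24}, and its case $s_e=\frac12$ was evaluated by Huang and Telpukhovskiy \cite{HT25}. Passing from Euler integrals to Barnes integrals by Fourier analysis is classical, see \cite[Chapter VII]{T}. Our use of crowns parallels the gluing of trumpets in Jackiw--Teitelboim gravity \cite{SSS}.

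No result of \cite{GS26} is used below. Besides the definitions of \cite{GS24}, we quote the same two geometric theorems as the original proof: the neck recursion formula and Mirzakhani's theorem. Both are stated in Section \ref{S3}.

\section{Barnes integrals for polygons and crowns}

\subsection{Euler integrals over a fiber}

Let $h_1,\dots,h_N$ be positive variables. Set $W=\sum h_j$ and $\mu=\prod d\log h_j$. Take a monomial $Q$ in the $h_j$ with complex exponents, and linearly independent real linear forms $y=(y_1,\dots,y_k)$ in the $\log h_j$. Define affine linear functions $\alpha_j$ of $t\in\C^k$ by
\[
Q\,e^{t\cdot y}=\prod_{j=1}^N h_j^{\alpha_j(t)}.
\]
Write $\mu/dy$ for the quotient Lebesgue measure on the fibers of $y$.

\begin{lemma}\label{euler}
Let $c\in\R^k$ satisfy $\re\alpha_j(c)>0$ for all $j$. Then for every $\eta\in\R^k$
\begin{equation}\label{slice}
\int_{y=\eta}Q\,e^{-W}\,\frac{\mu}{dy}=\frac1{(2\pi i)^k}\int_{\re t=c}e^{-t\cdot\eta}\prod_{j=1}^N\Gamma(\alpha_j(t))\,dt,
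\end{equation}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
Call the left hand side $I(\eta)$. If $\re a>0$, then $\exp(ax-e^x)$ is a Schwartz function of $x\in\R$. So $Qe^{c\cdot y}e^{-W}$ is a Schwartz function of $(\log h_1,\dots,\log h_N)$, and its fiber integral $e^{c\cdot\eta}I(\eta)$ is a Schwartz function of $\eta$. By Fubini's theorem, the Fourier transform of the latter is
\[
\int_{\R^k}e^{t\cdot\eta}I(\eta)\,d\eta=\prod_{j=1}^N\int_0^\infty h^{\alpha_j(t)}e^{-h}\,d\log h=\prod_{j=1}^N\Gamma(\alpha_j(t)),\qquad t\in c+i\R^k.
\]
Formula \eqref{slice} is the Fourier inversion formula for this Schwartz function.
\end{proof}

\subsection{Horocyclic arcs as coordinates}\label{arcs}

For a polygon or a crown, the moduli space is the Teichm\"uller space. We recall its coordinates, see \cite{P} and \cite[Section 2]{GS24}. An ideal triangulation cuts the horocycles into \emph{arcs}, one for each corner at a cusp. We identify an arc with its length, so that $W$ is the sum of all arcs. There are two rules.
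\begin{enumerate}
\item If a side of a triangle joins two cusps, its $\K$-coordinate is the product of the two arcs of this triangle which end on it.
\item The exponentiated shear along an interior edge is the ratio of the two consecutive arcs which meet on this edge near a cusp.
\end{enumerate}
Indeed, take the triangle $(0,b,\infty)$ in the upper half plane, with horocycles of Euclidean diameters $\rho,\rho'$ at $0,b$. Its arcs there are $\rho/b$ and $\rho'/b$, while $\K=\rho\rho'/b^2$. An adjacent triangle $(-a,0,\infty)$ has the arc $\rho/a$ at $0$, and the exponentiated shear is $b/a$.

The cluster Poisson coordinates are the exponentiated shears and the first arc at each cusp. By definition, $\Omega_\bS$ is a constant multiple of the Lebesgue measure in their logarithms. By rule 2, these logarithms and the logarithms of the arcs are linear functions of each other.

\subsection{Polygon}

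Let $s_1,\dots,s_n$ be the Mellin variables of the consecutive sides $e_1,\dots,e_n$ of $\D_n$.

\begin{proposition}\label{polygon}
Set $t_1:=-s_1$ and $t_{n-1}:=s_n$. Then $\ML(\E_{\D_n};s)\doteq P_n(s)$, where
\begin{equation}\label{Pn}
P_n(s):=\frac1{(2\pi i)^{n-3}}\int\prod_{j=2}^{n-1}\Gamma(s_j-t_{j-1})\,\Gamma(s_j+t_j)\,\Gamma(t_j-t_{j-1})\;dt_2\cdots dt_{n-2}.
\end{equation}
The contours are any vertical lines with $0<\re t_2<\dots<\re t_{n-2}<\sigma$.
\end{proposition}

\begin{proof}
Draw all diagonals from the common vertex $p$ of $e_1$ and $e_n$. For $2\leq j\leq n-1$, the triangle with base $e_j$ and apex $p$ has arcs $A_j$ and $B_j$ at the beginning and the end of $e_j$, and an arc $C_j$ at $p$. By rule 1,
\[
\K_1=A_2C_2,\qquad \K_j=A_jB_j\quad(2\leq j\leq n-1),\qquad \K_n=B_{n-1}C_{n-1}.
\]
The same rule, applied on the two sides of each diagonal, shows that the forms
\[
y_j:=\log (B_jC_j)-\log(A_{j+1}C_{j+1}),\qquad 2\leq j\leq n-2,
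\]
vanish on $\M_{\D_n}$. They are independent, since $B_j$ occurs only in $y_j$. So the subspace $y=0$ has dimension $2n-3$, which is the number of cluster coordinates. Hence this subspace is $\M_{\D_n}$, and $\Omega_{\D_n}\doteq\mu/dy$. For $Q=\prod_j\K_j^{s_j}$ we have
\[
Q\,e^{t\cdot y}=\prod_{j=2}^{n-1}A_j^{s_j-t_{j-1}}B_j^{s_j+t_j}C_j^{t_j-t_{j-1}}.
\]
All exponents have positive real parts on the contours. Apply Lemma \ref{euler} with $\eta=0$.
\end{proof}

\subsection{Crown}

\begin{proposition}\label{crown}
Set $G(t):=\prod_{j=1}^n\Gamma(s_j+t)\Gamma(s_j-t)$. Then for $l\geq0$ and $0<c<\sigma$
\begin{equation}\label{f}
\int_{\R_{>0}^n}\E_{\D_n^*}(\K,l)\prod_{j=1}^n\K_j^{s_j}\,d\log\K_j\doteq\frac1{2\pi i}\int_{\re t=c}G(t)\,e^{-tl}\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Triangulate the crown by the $n$ geodesics which start at the cusps and spiral to the hole. The triangle on the $j$-th boundary interval has two arcs $A_j,B_j$, and $\K_j=A_jB_j$. The cluster coordinates are $B_j$ and $A_{j+1}/B_j$, where $j\in\mathbb Z/n$, so $\Omega_{\D_n^*}\doteq\mu$. For the appropriate direction of spiralling, the length of the hole is the sum of the shears, that is
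\[
y:=\sum_{j=1}^n\log (A_j/B_j),
\]
and $\M_{\D_n^*}$ is the half space $y\geq0$. For $Q=\prod_j\K_j^{s_j}$ we have $Qe^{ty}=\prod_jA_j^{s_j+t}B_j^{s_j-t}$. Apply Lemma \ref{euler} with $\eta=l$.
\end{proof}

\section{Barnes integrals for arbitrary decorated surfaces}\label{S3}

Here are the two results which we quote.

\paragraph{The neck recursion formula {\cite[Theorem 1.7]{GS24}}.}
Suppose that $\bS$ is neither a polygon nor a crown. The closed geodesic homotopic to a boundary circle with cusps, called its \emph{neck}, cuts $\bS$ into a crown $\D^*_n$ and a decorated surface $\bS'$, and is a hole of each. Showing only the length $l$ of the neck among the arguments, one has
\begin{equation}\label{neck}
\E_\bS\doteq\int_0^\infty\E_{\D_n^*}(l)\,\E_{\bS'}(l)\;l\,dl.
\end{equation}

\paragraph{Mirzakhani's theorem {\cite[Theorem 1.1]{Mir}}.}
For a surface $S_{g,m}$ without cusps, $2g-2+m>0$, the exponential volume is a constant multiple of the Weil--Petersson volume \cite[Section 1.1]{GS24}. The latter is the polynomial
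\begin{equation}\label{mir}
\sum_{d_1+\dots+d_m\leq3g-3+m}V_d\;l_1^{2d_1}\cdots l_m^{2d_m},\qquad V_d>0.
\end{equation}
This input cannot be avoided: for $r=0$, formula \eqref{shape} itself says that the volume is such a polynomial, with non-negative coefficients.

\medskip

For $1\leq j\leq r$ set
\[
G_j(t):=\prod_{e}\Gamma(s_e+t)\Gamma(s_e-t),
\]
where $e$ runs through the boundary intervals of the $j$-th circle.

\begin{theorem}\label{explicit}
The integral \eqref{ML} converges absolutely. For a polygon it is given by Proposition \ref{polygon}. For the other decorated surfaces it is given by the following absolutely convergent integrals over vertical lines with real part $c$, where $0<c<\sigma$.

i) If $\bS$ is a crown, then
\[
\ML(\E_\bS;s,z)\doteq\frac1{2\pi i}\int\frac{G_1(t)}{t+z}\,dt.
\]

ii) If $\bS$ is an annulus with cusps on both circles, then
\[
\ML(\E_\bS;s)\doteq\frac1{(2\pi i)^2}\iint\frac{G_1(t_1)\,G_2(t_2)}{(t_1+t_2)^2}\,dt_1\,dt_2.
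\]

iii) If $2g-2+m>0$, then, with the sum as in \eqref{mir},
\[
\ML(\E_\bS;s,z)\doteq\sum_dV_d\prod_{j=1}^r\left(\frac{(2d_j+1)!}{2\pi i}\int\frac{G_j(t)}{t^{2d_j+2}}\,dt\right)\prod_{j=r+1}^m\frac{(2d_j)!}{z_{j-r}^{2d_j+1}}.
\]
\end{theorem}

\begin{proof}
For a polygon, the convergence is part of Lemma \ref{euler}. Otherwise put
\[
f_j(l):=\frac1{2\pi i}\int_{\re t=c}G_j(t)\,e^{-tl}\,dt.
\]
By Lemma \ref{euler}, $G_j$ is integrable on this line, so $f_j(l)=O(e^{-cl})$. Apply \eqref{neck} once in case ii). In case iii) apply it $r$ times and use \eqref{mir}. Integrating over the $\K_e$ by Proposition \ref{crown}, we find that \eqref{ML} is a positive multiple of, respectively,
\[
\int_0^\infty f_1(l)\,e^{-zl}\,dl,\qquad\qquad\int_0^\infty f_1(l)f_2(l)\,l\,dl,
\]
\[
\sum_dV_d\prod_{j=1}^r\int_0^\infty f_j(l)\,l^{2d_j+1}\,dl\;\prod_{j=r+1}^m\int_0^\infty e^{-z_{j-r}l}\,l^{2d_j}\,dl.
\]
For real $s,z$ this order of integration is allowed by positivity, and the results are finite. Taking absolute values replaces $s,z$ by their real parts. So the convergence is absolute, and the computation holds for complex $s,z$ too.

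Now insert the definition of $f_j$. As $G_j$ is integrable and $|e^{-tl}|=e^{-cl}$, we may integrate over $l$ first. All three formulas follow from
\[
\int_0^\infty l^ke^{-wl}\,dl=\frac{k!}{w^{k+1}},\qquad\re w>0.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
By \eqref{inv}, all integrals in Theorem \ref{explicit} are Barnes integrals. Case iii) is formula \eqref{shape} with $c_d>0$ and
\[
F_d(s)=\frac1{(2\pi i)^r}\int\prod_{j=1}^rG_j(t_j)\,\frac{\Gamma(t_j)^{2d_j+2}}{\Gamma(t_j+1)^{2d_j+2}}\;dt_1\cdots dt_r.
\]
This completes the proof. \qed

\section{Appendix: a one-variable integral for the polygon}

This section is not needed for Theorem \ref{main}. It shows that one integration per boundary circle suffices for the disc too. Integrals of the form below are known in Jackiw--Teitelboim gravity \cite{Y,PSSY}. We write $\Gamma(a\pm u):=\Gamma(a+u)\Gamma(a-u)$.

\begin{proposition}
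For $n\geq3$ the integral \eqref{Pn} equals
\begin{equation}\label{one}
P_n(s)=\frac1{4\pi i}\int_{\re u=0}\frac{\prod_{j=1}^n\Gamma(s_j\pm u)}{\Gamma(\pm2u)}\,du.
\end{equation}
\end{proposition}

\begin{proof}
We have $P_3=\Gamma(s_1+s_2)\Gamma(s_2+s_3)\Gamma(s_1+s_3)$. So for $n=3$ and $s_j>0$, \eqref{one} is the classical formula for the total mass of the continuous dual Hahn weight \cite[Section 9.3]{KLS}. It extends analytically to $\re s_j>0$. Next, separating the last three $\Gamma$-factors in \eqref{Pn} gives
\[
P_{n+1}(s_1,\dots,s_{n-1},a,b)=\frac{\Gamma(a+b)}{2\pi i}\int_{\re t=c}P_n(s_1,\dots,s_{n-1},t)\,\Gamma(a-t)\Gamma(b-t)\,dt,
\]
where $0<c<\sigma$. Substitute \eqref{one} for $P_n$. By Stirling's formula, the integrand of the double integral is bounded by a polynomial times $e^{-\pi(n-2)|u|-\pi|t|}$, so we may integrate over $t$ first. Barnes' first lemma \cite{B} gives
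\[
\frac{\Gamma(a+b)}{2\pi i}\int_{\re t=c}\Gamma(t\pm u)\,\Gamma(a-t)\Gamma(b-t)\,dt=\Gamma(a\pm u)\,\Gamma(b\pm u),
\]
and we arrive at \eqref{one} for $n+1$.
\end{proof}

\end{document}
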